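\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{maintheorem}[prop]{Main Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{construction}[prop]{Construction}
\newtheorem{recoll}[prop]{Recollection}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\coLie}{coLie}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\LieAlgd}{LieAlgd}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Coh}{Coh}
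\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\LG}{\mathrm{L}\Gamma}
\newcommand{\Fol}{\mathcal{F}ol}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dL}{\mathbb{L}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\w}[1]{\langle #1\rangle}

\title{Lie algebroids and foliations in derived, spectral\\ and crystalline geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

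\begin{document}
\maketitle

\begin{abstract}
Fu identified dually almost perfect partition Lie algebroids with almost perfect infinitesimal derived foliations, over connective coherent bases whose cotangent complex is almost perfect. We prove this duality over any map of derived rings, connective or not, and for foliations with arbitrary cotangent complex. We also prove it for $\mathbb{E}_\infty$-rings, and for the derived foliations of de Rham type of To\"en and Vezzosi. In the last case we identify the Lie side with derived Lie--Rinehart algebras, in every characteristic.
\end{abstract}

\section{Introduction}

Let $B$ be a commutative $R$-algebra and $L$ a finite projective $B$-module. A Lie algebroid structure on $L$ amounts to a differential on the algebra $\Lambda^*_BL^\vee$. When $L$ is a complex, this algebra has to be read as the free commutative algebra on $L^\vee[-1]$. Away from characteristic $0$ one can form it with derived symmetric powers, with homotopy symmetric powers or with divided powers, and each choice gives its own notion of foliation. Fu \cite{Fu} proved the duality with Lie algebroids for the first choice, under connectivity and finiteness hypotheses. This paper proves it for all three, over every base.

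\subsection{Three kinds of foliations}

\textbf{Infinitesimal foliations.} Let $R\to B$ be a map of coherent simplicial commutative rings with $\dL_{B/R}$ almost perfect. Fu calls a complete filtered derived $R$-algebra $A$ with $\gr^0A=B$ \emph{foliation-like} if $\gr A$ is the free $B$-algebra on $\gr^1A$. Its cotangent complex is $\gr^1A[1]$. By \cite[Main Theorem 1.2]{Fu}, those with almost perfect cotangent complex are anti-equivalent to dually almost perfect partition Lie algebroids. For $R$ eventually coconnective, \cite[Main Theorem 1.4]{Fu} globalizes this to an equivalence with the infinitesimal derived foliations of \cite{TVinf}.

\textbf{Three geometries.} The definition of a foliation-like algebra makes sense in each row of the following table (see Definition \ref{df:geometry}). In each case $\gr^kA\simeq P^k(\gr^1A)$.
\begin{center}
\begin{tabular}{llll}
geometry & rings & filtered rings & $P^k$\\ \hline
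derived & derived rings & filtered derived rings & $\LSym^k_B$\\
spectral & $\mathbb{E}_\infty$-rings & filtered $\mathbb{E}_\infty$-rings & $(-)^{\otimes_Bk}_{h\Sigma_k}$\\
crystalline & derived rings & filtered divided power rings & $\LG^k_B$
\end{tabular}
\end{center}

Let $\cK$ be an essentially small thick subcategory of $\Mod_B$. Duals of $B$-modules live in $\cK^\vee=\mathrm{Ind}(\cK^{op})$. This is $\Mod_B$ for $\cK=\Perf(B)$, and it is the category of pro-coherent modules for $\cK=\Coh(B)$. We call $\cK$ \emph{multiplicative} if every $P^k$ with $k\ge1$ preserves it. By dualizing the cotangent complexes of square-zero extensions, we construct a monad on $(\cK^\vee)_{/\dT_{B/R}[1]}$. Its algebras are the \emph{Lie algebroids} (Definition \ref{df:algebroid}).

\begin{maintheorem}[General case, \ref{thm:formal} and \ref{thm:algebraic}]\label{main:general}
Let $R\to B$ be any map of rings in one of the three geometries, and let $\cK$ be multiplicative. There is a Chevalley--Eilenberg equivalence
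\[
\left\{\begin{array}{c}\text{Lie algebroids with underlying}\\ \text{module $E^\vee$ for some $E\in\cK$}\end{array}\right\}
\xrightarrow{\ \simeq\ }
\left\{\begin{array}{c}\text{foliation-like algebras $A$}\\ \text{with $\gr^1A\in\cK$}\end{array}\right\}^{op},
\]
under which $\gr^1A\simeq E$. It is the restriction of an equivalence, valid for every $\cK$, between all Lie algebroids and all formal foliations (Definition \ref{df:formal}).
\end{maintheorem}

\begin{remark}
Nothing is assumed about $R$, $B$ or $\dL_{B/R}$. Thus $B$ may be the cochain algebra of a stack, or a periodic ring spectrum such as $KU$. It may also be a sheaf of rings, or a ring in any derived algebraic context. Every module lies in some multiplicative $\cK$, so the theorem covers \emph{every} foliation-like algebra, including those whose cotangent complex is unbounded in both directions.
\end{remark}

The next two theorems identify our Lie algebroids with independently defined objects.

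\begin{maintheorem}[Infinitesimal case, \ref{thm:BMN} and \ref{cor:global}]\label{main:inf}
Let $X$ be a locally coherent qcqs derived scheme over a coherent simplicial commutative ring $R$. In derived geometry, the Lie algebroids for $\cK=\Coh(X)$ are the partition Lie algebroids of \cite{BMN}. Consequently there is an equivalence
\[
\LieAlgd^{\pi,\mathrm{dap}}_{X/R,\Delta}\simeq\Fol^\pi_{\mathrm{ap}}(X/R)
\]
between dually almost perfect partition Lie algebroids and almost perfect infinitesimal derived foliations. Here $\dL_{X/R}$ need not be almost perfect, and $R$ need not be eventually coconnective.
\end{maintheorem}

\textbf{Foliations of de Rham type.} The original derived foliations of \cite{TV,Toen} are modelled on the de Rham complex. We use their algebraic form: a \emph{derived foliation} $\mathcal F$ on $B/R$ is a graded mixed derived $R$-algebra whose underlying graded ring is $\LSym_B(\dL_{\mathcal F}[1])$, with $\dL_{\mathcal F}[1]$ in weight $1$. It is \emph{perfect} if $\dL_{\mathcal F}$ is. In characteristic $0$, To\"en and Vezzosi conjectured that perfect dg-Lie algebroids embed fully faithfully in derived foliations \cite[\S1.3.1]{TV}. Outside characteristic $0$, derived foliations differ from infinitesimal ones, and \cite{Fu} does not apply to them.

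\begin{maintheorem}[Crystalline case, \ref{thm:LR} and \ref{cor:deRham}]\label{main:crys}
Work in crystalline geometry with $\cK=\Perf(B)$.
\begin{enumerate}
\item[(1)] For every map $R\to B$ of derived rings, perfect Lie algebroids are equivalent to perfect derived foliations.
\item[(2)] For every map $R\to B$ of ordinary rings, the Lie algebroids $\fg$ with $\fg[-1]$ connective are the animated Lie--Rinehart algebras.
\item[(3)] If moreover $B$ is smooth over $R$, then all Lie algebroids are, up to shift, the algebras of the right-left derived functor of the free Lie--Rinehart algebra monad.
\end{enumerate}
\end{maintheorem}

For example, on a smooth affine variety over any field, finitely generated Lie--Rinehart algebras embed fully faithfully in perfect derived foliations. This includes all singular foliations in the tangent formalism. We also show that the derived and crystalline dualities are linked by a forgetful functor (Corollary \ref{cor:forget}), as suggested in \cite[\S5]{TVinf}.

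Outside the cases (2) and (3), crystalline Lie algebroids are given only by a Koszul dual monad, as partition Lie algebroids are. We do not construct strict models for them, and we do not compare derived foliations with their formulation by equivariant stacks in \cite{Toen}.

\subsection{Strategy of proof}

The usual construction of partition Lie algebroids starts with connective square-zero extensions, where a connectivity estimate gives convergence. Over a non-connective base there is no such starting point, so we use only weights. In \S\ref{sec:koszul} we show that left exact functors on finitely filtered algebras are monadic over filtered anchored modules. In each weight this involves only finitely many polynomial functors. We then prove that the monad descends to unfiltered modules.

In \S\ref{sec:duality} we show that the tangent filtration is constant exactly when the associated graded algebra is free. This yields Main Theorem \ref{main:general}. The monad is identified in \S\ref{sec:partition} and \S\ref{sec:crys}.

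\subsection{Related works}

\textit{Lie algebroids.} Partition Lie algebras come from \cite{BM,BCN}, and partition Lie algebroids from \cite{BW,Fu,BMN}. For characteristic $0$ see \cite{GR,Nuiten,CCN,Pavia}. Two ideas are taken from \cite[\S4.2]{Fu}: the formula for the filtered monad, and viewing an algebroid as a constantly filtered one. Fu proves in his setting that algebroids are a localization of filtered algebroids, and we turn this into the definition. We do not use his duality theorem for algebroids. Over a field, pro-objects are used in \cite{MA} to obtain the partition Lie monad from an adjunction.

\textit{Divided powers.} Graded mixed derived rings are due to Raksit \cite{Raksit}, and filtered derived divided power algebras to Magidson \cite{Magidson}. Antieau \cite{Antieau} constructs a crystallization functor from filtered derived rings to graded mixed ones, and Proposition \ref{prop:mixed} is modelled on his map of monads. For $B=R=\mathbb{F}_p$, it is known that derived Lie algebras are Koszul dual to derived divided power algebras; see \cite{NF}.

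\textbf{Conventions.} Categories are $\infty$-categories, operations are derived, and degrees are homological. A \emph{finite totalization} is the totalization of a cosimplicial object that is right Kan extended from some $\Delta_{\le m}$.

\section{Preliminaries}

\subsection{Filtered rings}

Filtrations are decreasing and, like gradings, indexed by $n\ge0$, unless we say otherwise. A filtered object $N$ has \emph{weights in $[a,b]$} if $\gr^iN=0$ for $i<a$ and $F^iN=0$ for $i>b$. We write $M(n)$ and $M\w n$ for $M$ placed in weight $n$, as a filtered and as a graded object. We write $N/F^{n+1}$ for the quotient of $N$ with weights in $[0,n]$.

\begin{df}\label{df:geometry}
A \emph{geometry} is one of the following.
\begin{itemize}
\item \emph{Derived.} Here $\cC$ is a derived algebraic context \cite[\S4.2]{Raksit}, such as $\Mod_\ZZ$. Rings, filtered rings and graded rings are derived commutative algebras in $\cC$, $\Fil\cC$ and $\Gr\cC$.
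\item \emph{Spectral.} Here $\cC$ is a presentably symmetric monoidal stable category, and we use $\mathbb{E}_\infty$-algebras instead.
\item \emph{Crystalline.} Here $\cC$ is $\Mod_\ZZ$, possibly with an auxiliary $\ZZ$-grading. Rings are derived rings, and filtered rings are filtered derived divided power algebras \cite{Magidson}. Their monad is the right-left extension of
\[
\textstyle\bigoplus_wV_w(w)\longmapsto\Sym(V_0)\otimes\Gamma\big(\bigoplus_{w>0}V_w(w)\big),
\]
where $\bigoplus V_w$ is a finite free abelian group. Graded rings are defined likewise.
\end{itemize}
In the first and third cases we also allow $\Mod_\ZZ$ to be replaced by hypercomplete sheaves of complexes on a topological space. The monads preserve stalkwise equivalences of presheaves, so they sheafify by Recollection \ref{rec:cat}(a).
\end{df}

\begin{recoll}\label{rec:rings}
We use the following standard properties \cite{HA,Raksit,BCN,Magidson}.
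\begin{enumerate}
\item[(G1)] Filtered and graded rings are algebras over sifted-colimit-preserving monads intertwined by $\gr$. They have underlying $\mathbb{E}_\infty$-algebras, and their pushouts are relative tensor products. Those of weight $0$ are just rings.
\item[(G2)] Let $B$ be a ring. Augmented filtered (or graded) $B$-algebras are, through their augmentation ideals, the algebras of a monad $P=\bigoplus_{k\ge1}P^k$ graded by arity, with $P^1=\mathrm{id}$. Restriction along $P\to\mathrm{id}$ gives the trivial algebras $B\oplus N$. Its left adjoint $Q=|\mathrm{Bar}_\bullet(\mathrm{id},P,-)|$ commutes with $\gr$.
\item[(G3)] In positive weights, $P^k$ is the functor in the table of the introduction, and from now on $P^k$ means that functor. It is $k$-excisive and preserves sifted colimits. With $P^0=B$, one has $P^k(M\oplus N)\simeq\bigoplus_{i+j=k}P^iM\otimes_BP^jN$. The monad $P$ acts on modules with any number of gradings and of increasing or decreasing filtrations, compatibly with associated graded and underlying objects. If $N$ has weights in $[a,b]$, then $P^kN$ has weights in $[ka,kb]$.
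\end{enumerate}
For $N$ of positive weights, arity gives a decomposition
\[
Q(B\oplus N)\simeq\textstyle\bigoplus_{k\ge1}\coLie^k(N),\qquad\coLie^1=\mathrm{id}.
\]
The functor $\coLie^k$ is the realization of the arity $k$ parts of the $P^{\circ q}$. So it is $k$-excisive and preserves sifted colimits. It commutes with associated graded and underlying objects, and it multiplies weights by $k$.
\end{recoll}

\begin{recoll}\label{rec:cat}
We also need four categorical facts.
\begin{enumerate}
\item[(a)] Let $c:\cE\to\cE'\subset\cE$ be a localization, and $S$ a monad preserving $c$-equivalences. Then $cS|_{\cE'}$ is a monad. Its algebras are the $S$-algebras with underlying object in $\cE'$, and $c$ lifts to a left adjoint of their inclusion \cite[Proposition 4.1.9]{Raksit}.
\item[(b)] For functors of stable categories, being $k$-excisive passes to opposites and to Ind-extensions. A $k$-excisive functor preserves finite totalizations. If it preserves filtered colimits, it preserves sifted colimits. See \cite[Proposition 6.1.5.4]{HA}, \cite[Proposition 3.37]{BM} and \cite[\S3]{Antieau}.
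\item[(c)] Let $\cP$ be a small dense subcategory of a cocomplete $\cE$, closed under finite coproducts. The categories $\cP_{/e}$ are then sifted. So a sifted-colimit-preserving functor on $\cE$ is left Kan extended from $\cP$.
\item[(d)] The space of algebra maps $S\to S'$ in a monoidal category is naturally a limit of products of the spaces $\Map(S^{\otimes q},S')$, $q\ge0$. To see this, resolve $S$ by free algebras in presheaves. So a monoidal functor inducing equivalences on these spaces does so on algebra maps. In particular, if these spaces are discrete, algebra maps can be computed in the homotopy category.
\end{enumerate}
\end{recoll}

\subsection{Square-zero extensions and indecomposables}

Fix a geometry, a map of rings $R\to B$ and an essentially small thick subcategory $\cK\subset\Mod_B$. Put $\dL=\dL_{B/R}$. Let $\cD$ be the category of filtered $R$-algebras $A$ over $B$ such that $\gr^0A\to B$ is an equivalence. It is closed under limits in algebras over $B$. A graded $B$-algebra $G$ is \emph{connected} if $G_0=B$. By Recollection \ref{rec:cat}(a), weight truncations of filtered or graded rings are again such rings.

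\begin{df}
An object $A\in\cD$ is \emph{foliation-like} if it is complete and $B\oplus P(\gr^1A\w1)\to\gr A$ is an equivalence.
\end{df}

\begin{lemma}\label{lem:principal}
For $A\in\cD$ and $n\ge1$ there is an equivalence in $\cD$
\[
A/F^{n+1}\simeq A/F^n\times_{B\oplus\gr^nA(n)[1]}B .
\]
The same holds for connected graded $B$-algebras.
\end{lemma}
\begin{proof}
We may assume that $A=A/F^{n+1}$. Put $M=\gr^nA$ and $D=(B\otimes_AA/F^n)/F^{n+1}$. The fibre of $A\to A/F^n$ is $M(n)$. So the fibre of $B\to D$ is $(B\otimes_AM(n))/F^{n+1}\simeq M(n)$, and $A\simeq A/F^n\times_DB$.

Now $D$ is an augmented $B$-algebra with ideal $M(n)[1]$. On modules of pure weight $n$ the truncated monad $P(-)/F^{n+1}$ is the identity, by (G3). Hence $D$ is the trivial algebra. The graded proof is identical.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $G$ be a connected graded $B$-algebra with augmentation ideal $I$. Then $Q(G)_n$ has a finite filtration, natural in $G$, with subquotients
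\[
\Phi_{k,n}(G_1,\dots,G_n):=\coLie^k(I)_n,\qquad 1\le k\le n .
\]
Here $\Phi_{1,n}=G_n$, while $\Phi_{k,n}$ is independent of $G_n$ for $k\ge2$. If $\cK$ is multiplicative, it is preserved by all $\coLie^k$ and $\Phi_{k,n}$.
\end{lemma}
\begin{proof}
Give $I$ the auxiliary increasing filtration $0\to I=I=\cdots$, which jumps in degree $1$. This is a filtered $P$-algebra, by Recollection \ref{rec:cat}(a) applied to the colimit functor. Its associated graded is concentrated in degree $1$, so it is naturally the trivial algebra on $I$. Applying $Q$ gives an exhaustive increasing filtration of $Q(G)$ with subquotients $\coLie^k(I)$. These vanish in weight $n$ for $k>n$, and the claims on $\Phi_{k,n}$ follow by counting weights.

Let $\cK$ be multiplicative, and assume that $\coLie^k$ preserves it for $k<n$, where $n\ge2$. Then so does $\Phi_{k,n}$, which is a summand of $\coLie^k(G_1\oplus\dots\oplus G_n)$. Take $G$ free on $M\w1$ with $M\in\cK$. Then $Q(G)_n=0$, and its last subquotient is $\coLie^n(M)$. So $\coLie^n(M)\in\cK$.
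\end{proof}

\begin{construction}\label{con:conormal}
The functor $N\mapsto B\oplus N$, with values in filtered $R$-algebras over $B$, has the left adjoint $\cot(A)=Q(B\otimes_RA)$. We have $\cot(B)=\dL(0)$. For $A\in\cD$ define the \emph{conormal complex}
\[
\nu(A)=\mathrm{fib}(\cot A\to\cot B).
\]
If $A$ is an augmented $B$-algebra, the cofibre sequence $\cot B\to\cot A\to Q(A)$ splits, and $\nu(A)\simeq Q(A)$. Applied to $\gr A$, this gives
\begin{equation}\label{eq:grnu}
\gr\nu(A)\simeq Q(\gr A)\qquad\text{for all }A\in\cD .
\end{equation}

A \emph{coanchor} on a filtered module $N$ of positive weights is a map $\alpha:\dL[-1]\to F^0N=F^1N$. The module $\nu(A)$ has one by construction. A coanchor defines a derivation $B\to B\oplus N[1]$, and we let $B\oplus_\alpha N\in\cD$ be its pullback along the zero section. A map $A\to B\oplus_\alpha N$ is a nullhomotopy of $\cot A\to\dL(0)\to N[1]$. Therefore
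\begin{equation}\label{eq:adj}
\Map_\cD(A,B\oplus_\alpha N)\simeq\Map_{\dL[-1]/}(\nu(A),N).
\end{equation}
Note that $B\oplus_0N=B\oplus N$.
\end{construction}

\section{Filtered Koszul duality over an arbitrary base}\label{sec:koszul}

\subsection{Filtered formal stacks}

We view $\cK^\vee=\mathrm{Ind}(\cK^{op})$ as the category of exact functors from $\cK$ to spectra. Every $B$-module $E$ has a dual $E^\vee=\mathrm{map}_B(E,-)\in\cK^\vee$. Put
\[
\dT=\dL^\vee,\qquad\cM=(\cK^\vee)_{/\dT[1]},\qquad\cM^{\mathrm{fil}}=\mathrm{Fun}(\ZZ_{\ge1},\cM).
\]
The objects of $\cM$ are \emph{anchored modules}. A coanchored filtered module $N$ has a dual $N^\vee\in\cM^{\mathrm{fil}}$, whose $n$th term is $(F^1N/F^{n+1}N)^\vee$.

Let $\cW$ be the category of coanchored $(N,\alpha)$ with weights in some $[1,b]$ and with all $\gr^nN\in\cK$. Duality identifies $\cW^{op}$ with the eventually constant sequences in $(\cK^{op})_{/\dT[1]}$. These are compact in $\cM^{\mathrm{fil}}$, they are closed under finite colimits, and they generate. So $\cM^{\mathrm{fil}}\simeq\mathrm{Ind}(\cW^{op})$.

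\begin{df}
Let $\Art\subset\cD$ consist of the $A$ with $F^nA=0$ for $n\gg0$ and $\gr^nA\in\cK$ for $n\ge1$. It has finite limits, and it is essentially small by Lemma \ref{lem:principal}. The category of \emph{filtered formal stacks} is $\cY=\mathrm{Ind}(\Art^{op})$, the category of left exact functors from $\Art$ to spaces. We define $\Art^{\gr}$ and $\cY^{\gr}$ in the same way from connected graded $B$-algebras.
\end{df}

For $A\in\cD$ let $\Spf A=\Map_\cD(A,-)\in\cY$. Every $Y\in\cY$ is a filtered colimit $\colim\Spf A_i$ with $A_i\in\Art$, and we put
\[
\cO(Y)=\lim A_i\in\cD,\qquad\gr Y=\colim\Spf(\gr A_i)\in\cY^{\gr}.
\]
The algebra $\cO(Y)$ is complete, and $\cO:\cY\to\cD^{op}$ is left adjoint to $\Spf$.

By \eqref{eq:adj}, the functor $\cW\to\Art$, $(N,\alpha)\mapsto B\oplus_\alpha N$, preserves finite limits. So it induces an adjunction
\[
\mathrm{sqz}:\cM^{\mathrm{fil}}\rightleftarrows\cY:\ft=(\ft_1\to\ft_2\to\cdots).
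\]
The \emph{tangent functor} $\ft$ is given by restriction. It preserves filtered colimits, and \eqref{eq:adj} gives
\begin{equation}\label{eq:tangent}
\ft(\Spf A)\simeq\nu(A)^\vee\qquad\text{for all }A\in\cD .
\end{equation}
Let $S=\ft\circ\mathrm{sqz}$ be the monad of this adjunction. Thus $S(N^\vee)=\nu(B\oplus_\alpha N)^\vee$ for $(N,\alpha)\in\cW$, which is the anchored form of the formula in \cite[\S4.2]{Fu}.

\begin{theorem}\label{thm:monadic}
The functor $\ft$ is conservative and preserves sifted colimits. Hence $S$ preserves sifted colimits, and $\cY\simeq\Alg_S(\cM^{\mathrm{fil}})$.
\end{theorem}
\begin{proof}
A map inverted by $\ft$ is an equivalence on all $B\oplus M(n)$ with $M\in\cK$. By Lemma \ref{lem:principal} and left exactness, it is an equivalence on all of $\Art$.

Colimits in $\cM^{\mathrm{fil}}$ are computed termwise in $\cK^\vee$. So it remains to show that each $\ft_n/\ft_{n-1}:\cY\to\cK^\vee$ preserves sifted colimits, where $\ft_0=0$. By \eqref{eq:grnu} and \eqref{eq:tangent}, this functor is the Ind-extension of $A\mapsto Q(\gr A)_n^\vee$.

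Let $\fu_j:\cY\to\cK^\vee$ be the Ind-extension of $A\mapsto(\gr^jA)^\vee$. It preserves all colimits, because $\gr^j:\Art\to\cK$ preserves finite limits. Let $\Psi_{k,n}:(\cK^\vee)^n\to\cK^\vee$ be the Ind-extension of $(M_j^\vee)_j\mapsto\Phi_{k,n}(M_1,\dots,M_n)^\vee$. It preserves sifted colimits by Recollection \ref{rec:cat}(b). By Lemma \ref{lem:Q}, $\ft_n/\ft_{n-1}$ is a finite extension of the functors $\Psi_{k,n}(\fu_1,\dots,\fu_n)$, so it preserves sifted colimits. The last claim is the Barr--Beck--Lurie theorem.
\end{proof}

\subsection{Forgetting the filtration}

The functor $c=\colim:\cM^{\mathrm{fil}}\to\cM$ is a localization, with right adjoint $\const$.

\begin{prop}\label{prop:descend}
The monad $S$ preserves $c$-equivalences.
\end{prop}
\begin{proof}
It suffices to show that $cS(V)\to cS(\const cV)$ is an equivalence for all $V$. Both sides preserve sifted colimits in $V$.

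Taking the fibre of the anchor is conservative and preserves sifted colimits. Its left adjoint equips a filtered module with the zero anchor. So, by the bar resolution, every $V$ is a geometric realization of objects with zero anchor. These in turn are filtered colimits of duals of objects $(N,0)\in\cW$. We may therefore assume $V=N^\vee$ with zero anchor. The map $V\to\const cV$ is then dual to $(F^1N)(1)\to N$.

Say $N$ has weights in $[1,b]$. We have $\nu(B\oplus N)=\bigoplus_k\coLie^k(N)$, and the $k$th summand has weights in $[k,kb]$. So it vanishes modulo $F^{n+1}$ for $k>n$, and it is unchanged for $n\ge kb$. Hence
\begin{equation}\label{eq:zeroanchor}
cS(N^\vee)\simeq\colim_n\bigoplus_{k\le n}\big(F^1\coLie^k(N)/F^{n+1}\big)^\vee\simeq\bigoplus_{k\ge1}\coLie^k(F^1N)^\vee ,
\end{equation}
naturally in $N$. The right side inverts $(F^1N)(1)\to N$.
\end{proof}

\section{Lie algebroids and foliations}\label{sec:duality}

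\subsection{Lie algebroids}

\begin{df}\label{df:algebroid}
Let $T=c\circ S\circ\const$, which is a monad on $\cM$ by Proposition \ref{prop:descend} and Recollection \ref{rec:cat}(a). The category of \emph{Lie algebroids} is $\LieAlgd_\cK(B/R)=\Alg_T(\cM)$.
\end{df}

The monad $T$ preserves sifted colimits. Let $\Lie^n:\cK^\vee\to\cK^\vee$ be the Ind-extension of $M^\vee\mapsto\coLie^n(M)^\vee$, and let $T_n\fg$ be the $n$th term of $S(\const\fg)$. Since $\gr(B\oplus_\alpha M(1))=B\oplus M\w1$, formula \eqref{eq:grnu} gives
\begin{equation}\label{eq:PBW}
T\fg\simeq\colim_nT_n\fg,\qquad T_n\fg/T_{n-1}\fg\simeq\Lie^n(\fg).
\end{equation}

\begin{df}\label{df:formal}
For $\fg\in\cK^\vee$, the \emph{linear stack} $\mathbb{V}_\fg\in\cY^{\gr}$ is $G\mapsto\Map(G_1^\vee,\fg)$. Restricting algebra maps to weight $1$ gives a map $\gr Y\to\mathbb{V}_{\ft_1Y}$ for every $Y\in\cY$. We call $Y$ a \emph{formal foliation} if this map is an equivalence.
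\end{df}

For any $B$-module $E$, the stack $\mathbb{V}_{E^\vee}$ is $\Spf$ of the free algebra on $E\w1$.

\begin{theorem}\label{thm:formal}
For $Y\in\cY$ the following are equivalent:
\begin{enumerate}
\item[(i)] $Y$ is a formal foliation;
\item[(ii)] the sequence $\ft(Y)$ is constant;
\item[(iii)] $Y(B\oplus_\alpha M(1))\to Y(B\oplus_\alpha M(n))$ is an equivalence for all $n\ge1$, $M\in\cK$ and $\alpha$.
\end{enumerate}
The functor $\ft_1$ lifts to an equivalence from formal foliations to $\LieAlgd_\cK(B/R)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:principal}, (i) can be tested on the algebras $B\oplus M\w n$. There $\gr Y$ takes the value $\Map(M^\vee,\ft_nY/\ft_{n-1}Y)$. The stack $\mathbb{V}_{\ft_1Y}$ takes the same value for $n=1$ and is contractible for $n\ge2$. So (i) is equivalent to (ii). Since $Y(B\oplus_\alpha M(n))=\Map_\cM(M^\vee,\ft_nY)$, (ii) is equivalent to (iii). The last claim follows from Theorem \ref{thm:monadic} and Recollection \ref{rec:cat}(a).
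\end{proof}

\begin{remark}\label{rk:free}
Let $M\in\cK$ be coanchored, and let $Y$ correspond to the free Lie algebroid on $M^\vee$. By Recollection \ref{rec:cat}(a), there is a map $\eta:\Spf(B\oplus_\alpha M(1))\to Y$ which is initial among maps to formal foliations. It is characterized among such maps by the property that $c\ft(\eta)$ is an equivalence.
\end{remark}

\subsection{The Chevalley--Eilenberg functor}

The \emph{Chevalley--Eilenberg algebra} $\widetilde C^*(\fg)$ of a Lie algebroid $\fg$ is $\cO(Y)$, where $Y$ is the corresponding formal foliation. We study it in two situations, each with a class of modules $\cK'\supset\cK$.
\begin{enumerate}
\item[(A)] The category $\cK$ is multiplicative, and $\cK'=\cK$.
\item[(B)] The geometry is derived, $B=\cO_X$ for a locally coherent qcqs derived scheme $X$, $\cK=\Coh(X)$, and $\cK'$ consists of the almost perfect modules.
\end{enumerate}
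In both cases every $P^k$ preserves $\cK'$.

\begin{lemma}\label{lem:complete}
Assume (A) or (B). Let $G$ be a connected graded $B$-algebra with $G_n\in\cK'$ for $n\ge1$. Write $\Spf G=\colim\Spf G^i$ with $G^i\in\Art^{\gr}$. Then the maps $\colim_i(G^i_n)^\vee\to G_n^\vee$ and $G\to\lim_iG^i$ are equivalences.
\end{lemma}
\begin{proof}
In case (A), the pro-object $\{G^i\}$ is the tower of weight truncations of $G$.

In case (B), the first claim says that $\{G_n^i\}_i$ is pro-isomorphic under $G_n$ to the Postnikov tower of $G_n$. This implies the second claim. We prove the first by induction on $n$. Evaluating $\Spf G$ on the algebras $B\oplus M\w n$ gives $\colim_iQ(G^i)_n^\vee\simeq Q(G)_n^\vee$. By Lemma \ref{lem:Q}, it suffices to prove the corresponding statement for $\Phi=\Phi_{k,n}$ with $k\ge2$. This is a functor of $E=(G_1,\dots,G_{n-1})$. By the inductive hypothesis, the statement becomes
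\[
\colim_m\Phi(\tau_{\le m}E)^\vee\simeq\Phi(E)^\vee .
\]

Coherent modules are bounded. So it is enough that the connectivity of $\Phi(E)\to\Phi(\tau_{\le m}E)$ tends to infinity, which can be checked on a finite affine cover. The functor $\Phi$ preserves sifted colimits and connective objects. Hence, for connective $E$, the truncation $\tau_{\le m}\Phi(E)$ depends only on $\tau_{\le m}E$. In general some $E[r]$ is connective. Being excisive, $\Phi$ is equivalent to the $r$-fold iterate of Goodwillie's construction $T_k$ applied to it. This writes $\Phi(E)$, naturally in $E$, as a fixed finite limit of values of $\Phi$ on finite sums of copies of $E[r]$. The claim follows.
\end{proof}

\begin{theorem}\label{thm:algebraic}
Assume (A) or (B). Then $\widetilde C^*$ is an anti-equivalence from the Lie algebroids with underlying module $E^\vee$, $E\in\cK'$, to the foliation-like algebras $A$ with $\gr^1A\in\cK'$. Moreover $\gr^1\widetilde C^*(\fg)\simeq E$.
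\end{theorem}
\begin{proof}
We use Theorem \ref{thm:formal} and the adjunction between $\cO$ and $\Spf$. Let $Y=\colim\Spf A_i$ be a formal foliation with $\ft_1Y=E^\vee$, $E\in\cK'$. Then $\gr Y\simeq\Spf G$, where $G$ is free on $E\w1$. By Lemma \ref{lem:complete},
\[
\gr\cO(Y)\simeq\lim\gr A_i\simeq G .
\]
So $\cO(Y)$ is foliation-like with $\gr^1=E$. Conversely, let $A$ be foliation-like with $\gr^1A=E\in\cK'$. Then $Q(\gr A)=E\w1$. By \eqref{eq:grnu} and \eqref{eq:tangent}, $\Spf A$ is a formal foliation with $\ft_1=E^\vee$.

The map $Y\to\Spf\cO(Y)$ induces $\colim(\gr^1A_i)^\vee\to(\lim\gr^1A_i)^\vee$ on $\ft_1$. This is an equivalence by Lemma \ref{lem:complete}. Both tangent sequences are constant, so the map is an equivalence.

Write $\Spf A=\colim\Spf A_i$. On $\gr^1$, the map $A\to\cO(\Spf A)$ is $E\to\lim\gr^1A_i$, again an equivalence by Lemma \ref{lem:complete}. Both algebras are foliation-like, so the map is an equivalence.
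\end{proof}

This proves Main Theorem \ref{main:general}.

\section{Partition Lie algebroids and infinitesimal foliations}\label{sec:partition}

In this section we are in situation (B), over a coherent simplicial commutative ring $R$. Then $\cK^\vee$ is the category of pro-coherent sheaves on $X$.

Let $\cP\subset\cM$ consist of the anchored modules $M^\vee$ with $M$ connective and almost perfect. Such an $M$ is the limit of its coherent truncations, so $\cP^{op}$ is the category of pairs $(M,\alpha:\dL[-1]\to M)$. Let $\cN$ be the full subcategory of $R$-algebras over $B=\cO_X$ spanned by the corresponding square-zero extensions $B\oplus_\alpha M$. For $C\in\cN$, the module $\dL_{B/C}[-1]$ is connective and almost perfect. So we have an adjunction
\begin{equation}\label{eq:unfiltered}
\cP\rightleftarrows\cN^{op},\qquad M^\vee\mapsto B\oplus_\alpha M,\qquad C\mapsto\dL_{B/C}^\vee[1].
\end{equation}

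Partition Lie algebroids are the algebras of a monad $T'$ on $\cM$. We use two facts from its construction in \cite[\S4]{BMN}; see also \cite[Remark 4.12 and \S5.2]{Fu}. First, $T'$ preserves sifted colimits. Second, it restricts on $\cP$ to the monad of \eqref{eq:unfiltered}. In the language of formal moduli stacks, the second fact says that the square-zero extension of $X$ by $M$ is free on $M^\vee$.

\begin{theorem}\label{thm:BMN}
The monads $T$ and $T'$ are equivalent.
\end{theorem}
\begin{proof}
For $C\in\cN$ define $j(C)\in\cY$ by $A\mapsto\Map_{R//B}(C,F^0A)$. Its value on $B\oplus_\alpha N$ is $\Map_{\dL[-1]/}(\dL_{B/C}[-1],F^1N)$. So $\ft(j(C))$ is constant with value $\dL^\vee_{B/C}[1]$. Thus $j$ lifts the right adjoint in \eqref{eq:unfiltered} to $T$-algebras, and we obtain a transformation $\theta:T|_\cP\to T'|_\cP$.

An exact functor on $\Coh(X)$ is determined by its infinite loop spaces on connective objects. So the duals of connective coherent modules are dense in $\cK^\vee$, and $\cP$ is dense in $\cM$. By Recollection \ref{rec:cat}(c), $\theta$ extends to a transformation $T\to T'$ of sifted-colimit-preserving functors.

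The objects $M^\vee$ with $M$ connective and coherent and with zero anchor generate $\cM$ under sifted colimits. Indeed, a suspension is a realization of finite sums, and anchors are resolved as in Proposition \ref{prop:descend}. For such an $M$, the identity of $B\oplus M$ defines a map $\Spf(B\oplus M(1))\to j(B\oplus M)$. By Remark \ref{rk:free}, $\theta$ is the image of this map under $c\ft$. So $\theta$ is the canonical map
\[
\bigoplus_k\coLie^k(M)^\vee\longrightarrow\Big(\bigoplus_k\coLie^k(M)\Big)^\vee=\dL^\vee_{B/B\oplus M}[1].
\]
The sum on the right is almost perfect, so the connectivity of its summands tends to infinity. The map is therefore an equivalence on every coherent module. Hence $T\to T'$ is an equivalence of functors.

In particular $T$ preserves $\cP$. The lift $j$ then makes $\theta$ a map of monads on $\cP$, by the universal property of the monad of an adjunction \cite[\S4.7.3]{HA}. By Recollection \ref{rec:cat}(c) and (d), it extends to an equivalence of monads $T\simeq T'$.
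\end{proof}

\begin{corollary}\label{cor:global}
There is an equivalence $\LieAlgd^{\pi,\mathrm{dap}}_{X/R,\Delta}\simeq\Fol^\pi_{\mathrm{ap}}(X/R)$.
\end{corollary}
\begin{proof}
By Theorems \ref{thm:BMN} and \ref{thm:algebraic}, the left side is anti-equivalent to foliation-like sheaves of algebras with almost perfect $\gr^1$. Such a sheaf is complete with quasi-coherent graded pieces. So it is the same as a compatible family of almost perfect foliation-like algebras on the affine opens of $X$.

Fu's realization theorem \cite[Theorem 5.13]{Fu} states that, on a coherent affine scheme, the non-connective spectrum is an anti-equivalence from these algebras to almost perfect infinitesimal derived foliations. It concerns algebras in ordinary modules, as ours are, and it assumes nothing on $R$ or on the cotangent complex of the scheme. The non-connective spectrum sends pushouts to pullbacks, so it commutes with restriction to affine opens. Now take the limit over these opens.
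\end{proof}

\section{Lie--Rinehart algebras and derived foliations}\label{sec:crys}

We now work in crystalline geometry with $\cK=\Perf(B)$. This category is multiplicative, and $\cK^\vee=\Mod_B$. We need the following form of right-left extension \cite[\S3]{BM}, \cite[\S2]{BCN}.

\begin{lemma}\label{lem:RL}
Let $\cE$ be $\Fil\Mod_\ZZ$, or $\Gr\Mod_\ZZ$, or $(\Mod_B)_{/\dT}$ for a smooth map $R\to B$ of ordinary rings. Let $\cA\subset\cE$ consist of the split filtered, graded or anchored finite projective modules. Let $F$ and $G$ be functors from $\cE$ to a presentable category. If $F$ preserves sifted colimits and $G$ preserves finite totalizations of objects of $\cA$, then $\Map(F,G)\simeq\Map(F|_\cA,G|_\cA)$.
\end{lemma}
\begin{proof}
Let $\cA'$ consist of the finite totalizations of objects of $\cA$, that is, the perfect objects of Tor-amplitude $\le0$. As in the proof of Theorem \ref{thm:BMN}, $\cA'$ is dense. So $F$ is left Kan extended from $\cA'$.

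Put $\cA_0=\cA$ in the first two cases. In the third, let $\cA_0$ consist of the objects of $\cA$ with surjective anchor. Duality embeds $\cA'^{op}$ in $\mathcal P_\Sigma(\cA_0^{op})$, which in the third case is the category of connective modules under $\Omega^1_{B/R}$. By Dold--Kan, every object of $\cA'^{op}$ is a finite realization of objects of $\cA_0^{op}$. So $G|_{\cA'}$ is right Kan extended from $\cA_0$, and hence from $\cA$.
\end{proof}

\subsection{The Lie--Rinehart monad}

Let $R\to B$ be a map of ordinary rings. Then $\dT$ is coconnective, with $\pi_0\dT=\mathrm{Der}_R(B)$. We shift the monad to $(\Mod_B)_{/\dT}$ by putting $\widetilde T(V)=T(V[1])[-1]$. On a connective $V$, an anchor is a map $\rho:V\to\mathrm{Der}_R(B)$.

A \emph{Lie--Rinehart algebra} is an ordinary anchored module with an alternating $R$-Lie bracket, such that $\rho$ preserves brackets and $[x,by]=b[x,y]+\rho(x)(b)y$. If $V=B\otimes_RV_0$ with $V_0$ finite free, the free Lie--Rinehart algebra on $(V,\rho)$ is the action algebroid
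\[
\mathrm{Fr}(V)=B\otimes_R\mathrm{FreeLie}_R(V_0).
\]
\emph{Animated} Lie--Rinehart algebras are obtained from these by freely adjoining sifted colimits. They are modelled by simplicial Lie--Rinehart algebras, and they contain the ordinary ones as a full subcategory.

\begin{theorem}\label{thm:LR}
(1) The monad $\widetilde T$ preserves connective objects, and its connective algebras are the animated Lie--Rinehart algebras.

(2) Let $B$ be smooth over $R$. Then $\widetilde T$ is the unique extension of the animated Lie--Rinehart monad to $(\Mod_B)_{/\dT}$ that preserves sifted colimits and finite totalizations of anchored finite projective modules.
\end{theorem}
\begin{proof}
\textbf{The bracket.} For $A\in\cD$ put $\Omega(A)=\bigoplus_n\pi_{-n}\gr^nA$. The boundary maps of the filtration make it a differential graded $R$-algebra. By d\'ecalage \cite[I.4.3.2.1]{Illusie}, $P^k(B[-1])=0$ for $k\ge2$. So for finite free $V$, (G3) gives a multiplicative identification $P^n(V^\vee[-1])\simeq\Lambda^nV^\vee[-n]$.

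Let $Y=\colim\Spf A_i$ be a formal foliation with $\ft_1Y=L[1]$, where $L$ is a free module. Write $L=\colim V_j$, indexed by the finite subsets of a basis. Since $\gr Y\simeq\mathbb V_{L[1]}$, the graded pro-algebras $\{\Omega(A_i)\}$ and $\{\Lambda^*V_j^\vee\}$ are isomorphic. So the algebra $\mathrm{Hom}_B(\Lambda^*L,B)$ has a differential $d$, continuous for pointwise convergence. The unit $A_i\to B\oplus_\alpha\nu(A_i)$ is an equivalence modulo $F^2$. Hence $db(x)=\rho(x)(b)$, once the sign of $d$ is fixed. Define $[x,y]\in L$ by
\[
\omega([x,y])=\rho(x)\omega(y)-\rho(y)\omega(x)-d\omega(x,y)\qquad\text{for all }\omega\in\mathrm{Hom}_B(L,B).
\]
This makes sense because the right side is $B$-linear and continuous in $\omega$. The classical computation shows that $d^2=0$ makes $L$ a Lie--Rinehart algebra. This structure is natural in $Y$.

We claim that for every anchored finite free $V$, the module $L=\widetilde T(V)$ is free and the induced map $\varphi:\mathrm{Fr}(V)\to L$ is bijective.

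\textbf{Zero anchor.} Use an auxiliary grading, called degree, with $B$ in degree $0$ and $V$ in degree $1$. Put $M=V^\vee[-1]$. Let $Y$ be the free formal foliation on $M^\vee$, and let $A=\cO(Y)$. By \eqref{eq:zeroanchor} and Lemma \ref{lem:Q}, $L=\bigoplus_{k\ge1}L_k$, where $L_k=\Lie^k(V[1])[-1]$ is perfect and of degree $k$. Put $E_k=L_k^\vee$. Limits are computed degreewise, so $\gr A$ is free on $\bigoplus_kE_k[-1]\w1$.

For a graded $R$-module $U$, the functor $A'\mapsto\Map_R(U,F^1A')$ on $\Art$ is a formal foliation, by Theorem \ref{thm:formal}(iii). By Remark \ref{rk:free}, it receives the same maps from $Y$ as from $\Spf(B\oplus M(1))$. As $U$ is arbitrary, $F^1A\simeq M$. So $F^1A$ vanishes in degree $-k$ for $k\ge2$.

Let $\mathfrak f=\bigoplus\mathfrak f_k$ be the free $B$-Lie algebra on $V$. We show by induction that $E_k\simeq\mathfrak f_k^\vee$, with $d$ the Chevalley--Eilenberg differential. The case $k=1$ is clear. Let $k\ge2$, and look at degree $-k$. For $n\ge2$ the module $\gr^nA$ involves only $E_1,\dots,E_{k-1}$, so it is $(\Lambda^n\mathfrak f)_k^\vee[-n]$. It vanishes for $n>k$. By the Leibniz rule and the inductive hypothesis, $F^2A$ is computed by the complex
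\[
\mathfrak f_k^\vee\to(\Lambda^2\mathfrak f)_k^\vee\to(\Lambda^3\mathfrak f)_k^\vee\to\cdots
\]
with its first term removed. The full complex is exact, since the homology of a free Lie algebra is $B\oplus V[1]$. Hence $F^2A\simeq\mathfrak f_k^\vee[-2]$ in this degree. Since $F^1A$ vanishes there, the boundary map $E_k[-1]\to F^2A[1]$ is an equivalence. That is, $d$ identifies $E_k$ with $\mathfrak f_k^\vee\subset(\Lambda^2\mathfrak f)^\vee_k$. This completes the induction and proves the claim for $\rho=0$.

\textbf{Arbitrary anchor.} By \eqref{eq:PBW}, $L$ is now an increasing union with free subquotients $\mathfrak f_k$, so it is free. Work over $R[t]\to B[t]$, with $t$ and $V$ in degree $1$ and with anchor $t\rho$. We obtain a map
\[
\varphi':\mathrm{Fr}(V\otimes_RR[t])\to L'
\]
of graded free $B[t]$-modules with generators in positive degrees.

Extension of the ground ring and forgetting the grading commute with $\nu$ and with square-zero extensions. They also commute with $\ft$, because $\nu(A)/F^{n+1}$ is perfect for $A\in\Art$ by Lemma \ref{lem:Q}. By Remark \ref{rk:free}, they preserve free formal foliations. They respect brackets, by naturality of $\Omega$. So $\varphi'$ specializes to $\varphi$ at $t=1$, and to the bijection of the previous step at $t=0$. By the graded Nakayama lemma $\varphi'$ is bijective, and hence so is $\varphi$.

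\textbf{Proof of (1).} The anchored finite free modules are compact projective generators of the connective anchored modules. By the claim, $\widetilde T$ preserves connective objects. Its connective algebras are projectively generated by the free algebras on these generators \cite[Corollary 4.7.3.18]{HA}. The space of maps $\widetilde T(V)\to\widetilde T(V')$ is the set of anchored maps $V\to\mathrm{Fr}(V')$. So the bracket identifies these free algebras with the full subcategory of Lie--Rinehart algebras on the $\mathrm{Fr}(V)$. This proves (1).

\textbf{Proof of (2).} By \eqref{eq:PBW} and Recollection \ref{rec:cat}(b), each $T_n$ preserves finite totalizations. After the shift, its values on anchored finite projective modules are discrete. Filtered colimits commute with totalizations of coconnective objects, so $\widetilde T$ preserves the stated totalizations.

Let $T''$ be another such extension. By Lemma \ref{lem:RL} and Recollection \ref{rec:cat}(d), the identification on connective objects extends uniquely to a map of monads $T''\to\widetilde T$. This map is an equivalence on anchored finite projective modules. It is therefore one on their finite totalizations, and hence everywhere.
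\end{proof}

\subsection{Derived foliations of de Rham type}

By a \emph{graded mixed derived ring} we mean a non-negatively graded $h_+$-differential graded derived ring in the sense of \cite[\S5.1]{Raksit}. This is a graded derived ring with a coaction of the Hopf algebra $\ZZ\oplus\ZZ[-1]\w{-1}$. Derived foliations form a full subcategory of the opposite of the category of such $R$-algebras with weight $0$ part $B$.

Shifting weight $n$ by $[-2n]$ gives a symmetric monoidal equivalence between graded mixed complexes and complete filtered complexes \cite{Raksit}. So graded mixed derived rings are the algebras of a monad $\dH$ on complete filtered complexes, with
\[
\gr\dH(N)\simeq\LSym(\gr N[2*])[-2*].
\]
This is not the divided power monad. The next result says that foliations do not see the difference.

\begin{prop}\label{prop:mixed}
For any map of derived rings $R\to B$, crystalline foliation-like algebras are anti-equivalent to derived foliations. The equivalence preserves cotangent complexes.
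\end{prop}
\begin{proof}
Let $\dP$ be the completed monad of filtered divided power algebras, and $\mathbb E$ that of filtered $\mathbb E_\infty$-algebras. There are maps of monads $\mathbb E\to\dP$ and $\mathbb E\to\dH$, compatible with $\gr$. We first construct $\dP\to\dH$.

Let $V$ be a finite sum of objects $\ZZ(w)$. Then $\dH(V)$ is split. Its pieces are sums of tensor products of the complexes $\LSym^k(\ZZ[2w])[-2wk]$. Each of these is represented by a complex of free abelian groups in degrees $\le0$ \cite{DP}. So $\dH(V)$ is coconnective, with torsion-free $\pi_0$. As in the proof of Theorem \ref{thm:LR}(2), it follows that $\dH$ preserves finite totalizations of such $V$.

By Lemma \ref{lem:RL}, the spaces $\Map(\dP^{\circ q},\dH)$ can be computed on such $V$. There $\dP^{\circ q}(V)$ is the completion of a connective object, so these spaces are discrete. The same holds after composing with $\gr$, and for the graded versions of the monads. By Recollection \ref{rec:cat}(d), a map of monads compatible with $\gr$ can therefore be specified on $\pi_0$ at these $V$.

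Homotopy classes of positive even degree in a simplicial commutative ring have divided powers \cite{Cartan}. So $\Sym(V)\to\pi_0\dH(V)$ extends uniquely to $\Sym(V_0)\otimes\Gamma(V_{>0})$. Naturality, multiplicativity and compatibility with $\gr$ are identities between maps into torsion-free groups. They hold after composing with $\mathbb E^{\circ q}\to\dP^{\circ q}$, which is a rational equivalence before completion. So they hold, and we obtain $\dP\to\dH$.

Let $\phi$ be restriction along this map, and $\lambda=|\mathrm{Bar}_\bullet(\dH,\dP,-)|$ its left adjoint. Both commute with $\gr$ and preserve sifted colimits. The ring $\pi_*\LSym(\ZZ[2])$ is the divided power algebra on one generator. So the graded map of monads is an equivalence on finite free modules of weights $0$ and $1$. By finite totalizations and sifted colimits, it is one on all modules of these weights.

For either monad, the free graded $B$-algebra on a $B$-module $E\w1$ is a realization of free algebras on modules of weights $0$ and $1$. One obtains it from the bar resolution of the pair $(B,E)$. So the graded versions of $\lambda$ and $\phi$ exchange these two algebras, with invertible unit and counit. Since $\gr$ is conservative on complete objects, $\lambda$ and $\phi$ restrict to inverse equivalences between the algebras whose associated graded has this form. Finally pass to algebras under $R$ with $\gr^0=B$.
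\end{proof}

\begin{corollary}\label{cor:deRham}
For any map of derived rings $R\to B$, perfect crystalline Lie algebroids are equivalent to perfect derived foliations. If the rings are ordinary, animated Lie--Rinehart algebras with perfect underlying complex are equivalent to the perfect derived foliations $\mathcal F$ with $\dL_{\mathcal F}^\vee$ connective.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:algebraic}, Proposition \ref{prop:mixed} and Theorem \ref{thm:LR}(1).
\end{proof}

This completes the proof of Main Theorem \ref{main:crys}. We end by relating the derived and crystalline dualities.

\begin{corollary}\label{cor:forget}
Let $R\to B$ be a map of derived rings, and let $\cK$ be arbitrary. There is a forgetful functor from Lie algebroids in derived geometry to Lie algebroids in crystalline geometry, which is the identity on anchored modules. It sends the Lie algebroid of a foliation-like algebra to that of its completed divided power envelope.
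\end{corollary}
\begin{proof}
Forgetting divided powers is restriction along a map of monads that preserves arity. So it preserves limits and the algebras $B\oplus_\alpha N$. Precomposition with it is therefore a functor from derived to crystalline filtered formal stacks which commutes with $\ft$. Now apply Theorem \ref{thm:formal}.

By adjunction, this functor sends $\Spf A$ to $\Spf$ of the completed envelope of $A$. The envelope is a bar construction, so it commutes with $\gr$, and it takes $\LSym_B(E\w1)$ to $\LG_B(E\w1)$. Hence it preserves foliation-like algebras.
\end{proof}

\end{document}
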